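\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\Rd}{\mathcal R_d}
\newcommand{\Toe}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\dist}{\operatorname{dist}}

\title{Douglas' Fundamental Class Conjecture through Equivariant Compactifications}
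\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K35; Secondary 47A13, 47B35, 46L80, 14E15}
\keywords{Arveson--Douglas conjecture, Drury--Arveson space, equivariant $KK$-theory, fundamental class, Spanier--Whitehead duality, Toeplitz extension}

\begin{document}

\begin{abstract}
We prove that the Toeplitz extension of every projective variety, with arbitrary singularities, is the fundamental class of a $\T$-equivariant Spanier--Whitehead duality. The dual of the shadow space is a unital type I $C^*$-algebra of Toeplitz operators, modulo compacts, on the Drury--Arveson quotient module itself. It contains the functions on the shadow space in its centre and agrees with them over the regular locus. This solves a problem of Arici, Ge and Gerontogiannis. We deduce that the self-dual form of Douglas' fundamental class conjecture holds exactly for the varieties satisfying Poincar\'e duality in $K$-theory, and that in all other cases no such dual can be commutative.
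\end{abstract}

\maketitle

\section{Introduction}

A main motivation behind the Arveson--Douglas conjecture \cite{Arv05,Dou06} is an index theory for singular varieties. Let $X\subset\PP^{d-1}$ be a non-empty projective variety, reduced but possibly reducible, with ideal $I\triangleleft\Rd:=\C[z_1,\ldots,z_d]$ and affine cone $\widehat X\subset\C^d$. Let $Q_X$ be the orthogonal complement of $I$ in the Drury--Arveson space $H^2_d$, and let $R_1,\ldots,R_d$ be the compressed coordinate multipliers. The conjecture, which predicts that this tuple is essentially normal, has recently been proved by Bruce--Dor-On \cite{BD26} and by Ding--Fang--Tang \cite{DFT26a}. Hence every $X$ has a Toeplitz extension $\tau_X$,
\[
0\longrightarrow\K(Q_X)\longrightarrow C^*(R_1,\ldots,R_d)\longrightarrow C(L)\longrightarrow0.
\]
Here $S\subset\C^d$ is the unit sphere and $L:=\widehat X\cap S$ is the \emph{shadow space} of $X$. The extension is equivariant for the scalar action of $\T$.

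Douglas proposed that $[\tau_X]\in KK_1^\T(C(L),\C)$ should be the fundamental class of $L$. Writing $m$ for the multiplication map, Arici--Ge--Gerontogiannis \cite{AGG26} formulate this as follows.

\begin{conj}[Fundamental class (FC) conjecture]
The slant product with $m^*[\tau_X]$ is an isomorphism $KK_*^\T(\C,C(L))\to KK_{*+1}^\T(C(L),\C)$.
\end{conj}

The evidence comes from the smooth case, where $[\tau_X]$ is the class of a Dirac operator; see \cite{BDT89,DTY16}. In \cite{AGG26} the conjecture is shown to be invariant under Veronese embeddings, and a singular counterexample due to Tang is given. Open Problem 3 of that paper asks whether Douglas' idea can be saved by pairing $L$ with a canonical equivariant dual, possibly a noncommutative one. Our main result is that it can, for all varieties. We write $L_{\rm reg}$ for the part of $L$ over the regular locus of $X$.

\begin{theoremA}[Theorem \ref{thm:duality}]
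For every projective variety $X$ there is a separable, unital, $\T$-invariant, type I $C^*$-subalgebra $D_X$ of the Calkin algebra of $Q_X$ with the following properties.
\begin{enumerate}
\item $D_X$ contains $C(L)$ in its centre, and $C_0(L_{\rm reg})D_X=C_0(L_{\rm reg})$.
\item The extension with Busby invariant
\[
C(L)\otimes D_X\to\mathbb B(Q_X)/\K(Q_X),\qquad f\otimes a\mapsto fa,
\]
is a Spanier--Whitehead duality class $\Delta_X\in KK^\T_1(C(L)\otimes D_X,\C)$.
\end{enumerate}
In particular, $\Delta_X$ induces an isomorphism $KK_*^\T(\C,D_X)\cong KK^\T_{*+1}(C(L),\C)$ taking $[1]$ to $[\tau_X]$.
\end{theoremA}

So the FC conjecture becomes true, with arbitrary coefficients, once one copy of $C(L)$ is enlarged along the singular locus. The only choice in the construction is a resolution of singularities. A functorial resolution algorithm removes it, and different choices give canonically $KK^\T$-equivalent algebras (Remark \ref{rem:canonical}).

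That $L$ has \emph{some} dual is classical. One can use a regular neighbourhood, as in \cite{BFM79}, or, for stratified pseudomanifolds, the noncommutative tangent space of Debord--Lescure \cite{DL09}. The point of Theorem A is that the dual lives on the quotient module, and that the duality class extends Douglas' class.

Theorem A also decides when the original conjecture holds.

\begin{theoremB}[Theorem \ref{thm:FC}]
For a projective variety $X$, the following are equivalent.
\begin{enumerate}
\item $X$ satisfies the FC conjecture.
\item The inclusion $C(L)\to D_X$ is a $KK^\T$-equivalence.
\item The topological $K$-homology $K_*(X)$ is a free $K^*(X)$-module of rank one.
\item Part (2) of Theorem A holds for some commutative separable $\T$-subalgebra of the Calkin algebra containing $C(L)$.
\end{enumerate}
\end{theoremB}

By (3), the conjecture depends only on the homotopy type of $X$, which contains the Veronese invariance of \cite{AGG26}. By (4), the noncommutativity in Theorem A is unavoidable. There is also a local test. Call $x\in X$ \emph{$K$-regular} if the total local $K$-homology group $K_*(X,X\setminus\{x\})$ is isomorphic to $\Z$.

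\begin{corC}[Corollary \ref{cor:local}]
The FC conjecture holds if all points of $X$ are $K$-regular, in particular if $X$ is an integral homology manifold. If $X$ has isolated singularities, then $K$-regularity of all points is also necessary.
\end{corC}

To prove Theorem A we place $Q_X$ in Fock space, where translations of $\C^d$ act unitarily. We construct a translation-equivariant compactification of $\C^d$ over which the translates of $\widehat X$ form a flat family. Its real oriented blow-up $Y$ is a manifold with corners. We show that the projection onto $Q_X$ belongs to the Toeplitz algebra with symbols in $C(Y)$, and $D_X$ is the corner it cuts out modulo compacts. The Connes--Thom isomorphism and a collar of $\partial Y$ then identify $D_X$, in $KK^\T$-theory, with a regular neighbourhood of $L$.

Two analytic results from \cite{BD26,DFT26a} are used as input, and are stated in Theorem \ref{thm:AD}. The idea of taking limits of translated ideals, and the division argument in Lemma \ref{lem:limit}, are also found in those papers. The description of Toeplitz algebras in Section \ref{sec:toep} goes back to Werner \cite{Wer84} and Fulsche \cite{Ful20}; compare also \cite{BM12}.

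\section{Preliminaries}

\subsection{The Fock space and the Arveson--Douglas theorem}
Let $\F$ be the space of entire functions that are square integrable against $\gamma(z):=\pi^{-d}e^{-|z|^2}$. For a bounded function $f$, let $T_f$ be the Toeplitz operator on $\F$ with symbol $f$.

On homogeneous polynomials of degree $n$ we have $\|\cdot\|^2_\F=n!\,\|\cdot\|^2_{H^2_d}$. Rescaling each degree therefore gives a $\T$-equivariant unitary $H_d^2\cong\F$ preserving homogeneous ideals. We use it to view $Q_X$ as $I^\perp\subset\F$, with projection $P_X$. In degree $n$, the $j$-th Drury--Arveson shift becomes $(n+1)^{-1/2}z_j$, whereas $T_{z_j/|z|}$ equals $\Gamma(n+d+\frac12)\Gamma(n+d+1)^{-1}z_j$. Hence
\begin{equation}\label{eq:shift}
R_j-P_XT_{z_j/|z|}P_X\in\K(Q_X).
\end{equation}

\begin{theorem}[\cite{BD26,DFT26a}]\label{thm:AD}\leavevmode
\begin{enumerate}
\item The commutators $[P_X,z_j]$ and $[P_X,\partial_j]$, defined on polynomials, are bounded in the Fock norm.
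\item Let $J\triangleleft\Rd$ be any ideal. If $F\in\F$ is a locally uniform limit of elements of $J$, then $F$ lies in the norm closure $\overline J$.
\end{enumerate}
\end{theorem}

Part (1) restates \cite[Theorem A]{DFT26a}: the component of the Drury--Arveson shift from $(Q_X)_n$ to $I_{n+1}$ has norm $O(n^{-1/2})$. This bound is also proved in \cite{BD26}. Part (2) follows from \cite[Proposition 4.2]{BD26}, reproved in \cite[Section 6]{DFT26b}. That result says that an entire function $g$ vanishes if it is a locally uniform limit of elements of $J$, satisfies $\bar f(\partial)g=0$ for all $f\in J$, and $e^{-|z|^2/2}|g|$ grows at most polynomially. Here $\bar f$ has the conjugate coefficients. It applies to the component of $F$ orthogonal to $J$.

\subsection{Toeplitz algebras and crossed products}\label{sec:toep}
Let $k_w(z)=e^{\langle z,w\rangle-|w|^2/2}$, and let $W_wF=k_wF(\cdot-w)$ be the Weyl unitaries. For $T\in\mathbb B(\F)$ put
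\[
\alpha_w(T):=W_wTW_w^*,\qquad\widetilde T(z):=\langle Tk_z,k_z\rangle.
\]
The Berezin transform $T\mapsto\widetilde T$ is injective. Moreover, $\alpha_w(T_f)=T_{f(\cdot-w)}$ and $\widetilde{T_f}=\gamma*f$.

For a $C^*$-algebra $A$ with a $\C^d$-action, let $A\rtimes_\omega\C^d$ be the crossed product twisted by $\omega(w,w')=e^{i\operatorname{Im}\langle w,w'\rangle}$, with canonical unitaries $v_w$. Set
\[
e:=\pi^{-d}\int_{\C^d}e^{-|w|^2/2}v_w\,dw,\qquad\Theta(A):=e(A\rtimes_\omega\C^d)e.
\]
The element $e$ is a rank-one projection in $\C\rtimes_\omega\C^d\cong\K$. So $\Theta(A)$ is a full corner, the functor $\Theta$ is exact, and $\Theta(A)=A$ for the trivial action. By \cite{PR89} and the Connes--Thom isomorphism \cite{Con81}, we have
\begin{equation}\label{eq:thom}
K_*(\Theta(A))\cong K_*(A),\qquad\text{naturally in }A.
\end{equation}

\begin{lemma}\label{lem:toep}
Let $A$ be a translation-invariant $C^*$-algebra of bounded uniformly continuous functions on $\C^d$. Let $\Toe(A)$ be the norm closure of $\{T_f:f\in A\}$.
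\begin{enumerate}
\item An operator $T$ lies in $\Toe(A)$ if and only if $w\mapsto\alpha_w(T)$ is norm continuous and $\widetilde T\in A$.
\item $\Toe(A)$ is a $C^*$-algebra, and $efe\mapsto T_f$ defines an isomorphism $\Theta(A)\cong\Toe(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions are clearly necessary. Assume they hold, and write $\phi*T=\int\phi(w)\alpha_w(T)\,dw$ for $\phi\in L^1$. Comparing Berezin transforms gives $\gamma*T=T_{\widetilde T}$. So $(\phi*\gamma)*T=T_{\phi*\widetilde T}\in\Toe(A)$. By Wiener's theorem $L^1*\gamma$ is dense in $L^1$, so $\phi*T\in\Toe(A)$ for all $\phi$. Now let $\phi$ run through an approximate unit.

(2) Represent the crossed product on $L^2(\C^d)$, with $A$ acting by multiplication and $v_wu(z)=e^{-i\operatorname{Im}\langle z,w\rangle}u(z-w)$. This is the regular representation induced from a point evaluation. It is faithful, since $\C^d$ is amenable and the translates of that evaluation separate $A$.

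Embed $\F$ in $L^2(\C^d)$ by $F\mapsto\gamma^{1/2}F$. Then $e$ is the projection onto $\F$, so $efe=T_f$. The operator $W_w$ extends to $u\mapsto e^{i\operatorname{Im}\langle\cdot,w\rangle}u(\cdot-w)$, which commutes with every $v_{w'}$. Hence $\alpha_w(efv_{w'}e)=ef(\cdot-w)v_{w'}e$. This is norm continuous in $w$, and shows that the Berezin transform of $efv_{w'}e$ is a convolution of $f$ with an integrable function. By (1), $efv_{w'}e\in\Toe(A)$. These elements span a dense subspace of $\Theta(A)$.
\end{proof}

Recall also that $\Toe(C_0(\C^d))=\K(\F)$.

\subsection{Equivariant $KK$-duality}
We refer to \cite{Bla98} for $KK$-theory. Let $A$ and $D$ be separable nuclear $\T$-algebras. A class $\Delta\in KK_1^\T(A\otimes D,\C)$ is a \emph{(Spanier--Whitehead) duality class} if its slant product
\[
KK^\T_*(E,D\otimes E')\to KK^\T_{*+1}(A\otimes E,E')
\]
is bijective for all separable $\T$-algebras $E,E'$. Equivalently, $\Delta$ and some class in $KK_1^\T(\C,A\otimes D)$ satisfy the two zigzag identities. The notion is thus symmetric in $A$ and $D$, is invariant under $KK^\T$-equivalences, and survives forgetting the action.

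Write $\tau_S$ for the Toeplitz extension of $C(S)$, corresponding to $I=0$. Under the degreewise rescaling it is the Toeplitz extension of the Hardy space. So $[\tau_S]$ is the class of the spin$^c$ Dirac operator of $S$; see \cite{BDT89}, and \cite{GvE26} for the equivariant statement. Poincar\'e duality for manifolds with boundary (\cite[Section 4]{Kas88}, \cite[Section 7]{EM10}) then reads as follows.

\begin{theorem}\label{thm:classical}
Let $U\subset S$ be the interior of a $\T$-invariant compact smooth submanifold with boundary $\overline U$ of codimension zero. The pullback of $[\tau_S]$ along the multiplication $C(\overline U)\otimes C_0(U)\to C(S)$ is a duality class.
\end{theorem}

Because $\T$ acts freely on $S$, equivariant equivalences over $S$ are easy to detect.

\begin{lemma}\label{lem:free}
Let $\varphi$ be an equivariant $C(S)$-linear homomorphism between separable type I $\T$-$C(S)$-algebras. If $\varphi$ is an isomorphism on non-equivariant $K$-theory, then it is a $KK^\T$-equivalence.
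\end{lemma}

\begin{proof}
The mapping cone $N$ is of type I and $K_*(N)=0$. So $KK_*(N,-)=0$ by the universal coefficient theorem. Now $N$ has a finite filtration by invariant ideals whose subquotients live over the sets $\{z_1=\cdots=z_{j-1}=0\neq z_j\}$. Such a set maps equivariantly to $\T$ by $z_j/|z_j|$. So each subquotient is an induced algebra $C(\T)\otimes E$. Frobenius reciprocity \cite[Section 3.2]{MN06} gives $KK_*^\T(N,C(\T)\otimes E)\cong KK_*(N,E)=0$. The six-term sequences yield $KK^\T(N,N)=0$.
\end{proof}

\section{Quotient modules and equivariant compactifications}

In this section we construct a compactification $Y$ of $\C^d$ for which $P_X\in\Toe(C(Y))$. The group $G:=\C^d\rtimes\C^\times$ of translations and dilations acts on $\PP^d=\C^d\sqcup\PP^{d-1}$, fixing the hyperplane at infinity pointwise. We place $X$ in that hyperplane.

\subsection{Flattening the translates of the cone}
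A \emph{model} is an integral variety $M$ containing $\C^d$ as a dense open subset. Morphisms of models are the identity on $\C^d$. Let $\V_M\subset M\times\C^d$ be the scheme-theoretic closure of
\[
\{(z,w)\in\C^d\times\C^d:z+w\in\widehat X\}.
\]
For $s\in M$, let $I_s\triangleleft\Rd$ be the ideal of the fibre of $\V_M$ over $s$. For $z\in\C^d$ this is $I_z=\{f(z+\cdot):f\in I\}$. We call $M$ \emph{flat} if $\V_M\to M$ is flat. A closed subscheme that is flat over an integral base is the closure of its restriction to any dense open subset of the base. This gives the following fact, which also holds locally on $M'$:
\begin{equation}\label{eq:pullback}
\text{if $M'\to M$ is a morphism and $M$ is flat, then $\V_{M'}=M'\times_M\V_M$ and $M'$ is flat.}
\end{equation}

Let $B$ be the blow-up of $\PP^d$ along $X$. Let $B^\circ\subset B$ be the complement of the strict transform of $\PP^{d-1}$ and of the preimage of the singular locus of $X$. Both are $G$-equivariant models.

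\begin{lemma}\label{lem:regular}
The model $B^\circ$ is smooth and flat, and $B^\circ\setminus\C^d$ is a smooth divisor. Let $\xi\in L_{\rm reg}$ lie over $x\in X$, and let $\Lambda\subset\C^d$ be the tangent space of $\widehat X$ at $\xi$.
\begin{enumerate}
\item The map $a\mapsto s(a):=\lim_n(n\xi+a)$ identifies $\C^d/\Lambda$ with the fibre of $B^\circ$ over $x$, and $I_{s(a)}$ is the ideal of $\Lambda-a$.
\item If $z_n\to x$ in $\PP^d$ and $\dist(z_n,\widehat X)$ is bounded, then a subsequence converges in $B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say $\xi_1\ne0$. Write $z=(z_1,z')$, and use the coordinates $t=1/z_1$ and $u=z'/z_1$. Near $x$, let $X$ be cut out in $\PP^{d-1}$ by $g=(g_1,\ldots,g_c)$ with independent differentials. Then $B^\circ$ is locally $\{(t,u,y):g(u)=ty\}$. This is smooth, and so is its divisor $t=0$. For $t\neq0$ near this divisor, the condition $z+w\in\widehat X$ reads
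\[
0=\frac1t\,g\Big(\frac{u+tw'}{1+tw_1}\Big)=y+dg_u(w'-w_1u)+O(t).
\]
The right-hand side is regular across $t=0$, where it defines a scheme smooth over $B^\circ$. This proves flatness. The surjection $w\mapsto dg_u(w'-w_1u)$ has kernel $\Lambda$, and $s(a)$ is the point with $y=dg_u(a'-a_1u)$. This gives (1). In (2), the equation has solutions $w_n$ that are bounded, so the coordinates $y$ of the points $z_n$ are bounded.
\end{proof}

\begin{definition}
A smooth projective $G$-equivariant model $\Xi$ is \emph{admissible} if it is flat, its boundary $\Xi\setminus\C^d$ is a simple normal crossing divisor, and it has a morphism to $B$ that is an isomorphism over $B^\circ$.
\end{definition}

\begin{prop}\label{prop:model}
Admissible models exist. A choice of functorial resolution algorithm determines one for every $X$.
\end{prop}

\begin{proof}
Call a coherent ideal sheaf on $B$ \emph{flattening} if it is trivial on $B^\circ$ and its blow-up is a flat model. The theorem of Raynaud--Gruson \cite[Th\'eor\`eme 5.2.2]{RG71} says that a morphism of finite type which is flat over an open set has flat strict transform under some blow-up centred outside that set. So flattening ideals exist.

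The sum of two flattening ideals $\mathfrak a,\mathfrak b$ is flattening. Indeed, in a local ring, an invertible ideal that is the sum of two ideals equals one of them. So the blow-up of $\mathfrak a+\mathfrak b$ maps locally to the blow-up of $\mathfrak a$ or to that of $\mathfrak b$, and \eqref{eq:pullback} applies. As $B$ is Noetherian, there is a largest flattening ideal $\mathfrak f$.

The element $z\mapsto\lambda z+a$ of $G$ acts on the family by $(z,w)\mapsto(\lambda z+a,\lambda w-a)$. So $G$ permutes the flattening ideals and fixes $\mathfrak f$. The blow-up of $\mathfrak f$ is therefore a flat equivariant model.

Now apply functorial resolution to this model, followed by functorial embedded resolution of the reduced boundary \cite{BM97,Wlo05}. The first is an isomorphism over the smooth locus, and the second away from the singular locus of the boundary. So both preserve $B^\circ$. The $G$-action lifts by functoriality \cite[Proposition 3.9.1]{Kol07}, and flatness persists by \eqref{eq:pullback}.
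\end{proof}

Fix an admissible model $\Xi$, with boundary components $H_i$. They are invariant, since $G$ is connected. Let $Y\to\Xi$ be the real oriented blow-up of the boundary (see \cite{KN99}). Explicitly, the canonical sections of the equivariant line bundles $\OO_\Xi(H_i)$ embed $\C^d$ in the fibre product of the associated circle bundles, and $Y$ is the closure of the image. Where the boundary is $\zeta_1\cdots\zeta_k=0$, the space $Y$ is obtained by taking polar coordinates in $\zeta_1,\ldots,\zeta_k$.

Thus $Y$ is a compact topological manifold with interior $\C^d$ and boundary $Z:=\partial Y$. The group $G$ acts continuously on $Y$, so the functions in $C(Y)$ are uniformly continuous on $\C^d$. Near a boundary point, some $1/z_j$ is a unit times a monomial in $\zeta_1,\ldots,\zeta_k$, and all $z_i/z_j$ are regular. Hence $z/|z|$ extends continuously to $Z$, giving a $\T$-equivariant and translation-invariant map
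\[
\pi:Z\to S.
\]

\subsection{The projection onto the quotient module}
We first show that the closed ideals $\overline{I_s}$ vary continuously.

\begin{lemma}\label{lem:limit}
Let $z_n\in\C^d$ converge to $s\in\Xi$.
\begin{enumerate}
\item Every $g\in I_s$ is a limit of polynomials $g_n\in I_{z_n}$ of bounded degree.
\item If $F_n\in\overline{I_{z_n}}$ converge weakly to $F$, then $F\in\overline{I_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $g$ to the ideal of $\V_\Xi$ over an affine neighbourhood of $s$, and specialise at $z_n$.

For (2), let $\mathcal R_{\le k}$ be the space of polynomials of degree at most $k$. The dimension of $I_z\cap\mathcal R_{\le k}$ does not depend on $z$. After passing to a subsequence, $I_{z_n}\cap\mathcal R_{\le k}$ converges to a subspace $J_k$ for every $k$.

We claim that $J_k\subset I_s$. Let $M$ be the closure of the graph of $z\mapsto I_z\cap\mathcal R_{\le k}$ in the product of $\Xi$ and a Grassmannian. Local sections of the tautological bundle are polynomials in $w$ which vanish on $\V_M$ over $\C^d$, hence on all of $\V_M$. By \eqref{eq:pullback}, the fibre of $\V_M$ at $(s,J_k)$ has ideal $I_s$. This proves the claim.

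Next we divide uniformly in $I_{z_n}$. Homogenise with a new variable $w_0$. Then $J=\bigoplus_kJ_k$ is a homogeneous ideal of $\C[w_0,\ldots,w_d]$, with the same Hilbert function as the homogenisation $J^n$ of $I_{z_n}$. Let $g_1,\ldots,g_l$ be a monic homogeneous Gr\"obner basis of $J$ for the lexicographic order $w_1>\cdots>w_d>w_0$, with leading monomials $\mu_i$. Put $\|\sum c_\beta w^\beta\|_\rho=\sum|c_\beta|\rho^\beta$. Given $R>0$, choose $\rho_0=1$ and $\rho_1\gg\cdots\gg\rho_d\gg\max(R,1)$ so that
\[
\|g_i-\mu_i\|_\rho<\tfrac12\|\mu_i\|_\rho\qquad\text{for all }i.
\]
Choose homogeneous $g_i^n\in J^n$ converging to $g_i$. For large $n$ they satisfy the same inequalities.

Any homogeneous polynomial $f$ can be written as $\sum q_i\mu_i+r$, where $r$ is a combination of standard monomials of $J$ and $\sum\|q_i\|_\rho\|\mu_i\|_\rho+\|r\|_\rho=\|f\|_\rho$. Replacing $\mu_i$ by $g_i^n$ leaves an error of the same degree and of at most half the norm. Iterating, we get
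\[
f=\sum_iq_ig_i^n+r,\qquad\sum_i\|q_i\|_\rho\|\mu_i\|_\rho\le2\|f\|_\rho,
\]
with $r$ again standard. So the standard monomials span the quotient by $J^n$. As the Hilbert functions agree, they form a basis of it. Hence $r=0$ whenever $f\in J^n$. Setting $w_0=1$ gives such a representation, with $r=0$, for every $f\in I_{z_n}$.

We may assume that $F_n\in I_{z_n}$. The $F_n$ are bounded in $\F$, hence in $\|\cdot\|_\rho$ by the Cauchy--Schwarz inequality. Montel's theorem then gives $F=\sum q_i\,g_i(1,\cdot)$ on the open polydisc of polyradius $(\rho_1,\ldots,\rho_d)$, with holomorphic $q_i$. By the claim, $g_i(1,\cdot)\in I_s$. Truncating the $q_i$ and letting $R\to\infty$, we see that $F$ is a locally uniform limit of elements of $I_s$. Theorem \ref{thm:AD}(2) completes the proof.
\end{proof}

\begin{theorem}\label{thm:projection}
The Berezin transform $b:=\widetilde{P_X}$ extends continuously to $\Xi$ by $b(s)=\dist_\F(1,I_s)^2$, and $P_X\in\Toe(C(Y))$. Moreover,
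\begin{equation}\label{eq:decay}
b(z)\ge e^{-\dist(z,\widehat X)^2},\qquad\text{and}\qquad b(z)\to0\ \text{ as }\ \dist(z,\widehat X)\to\infty.
\end{equation}
\end{theorem}

\begin{proof}
The product of a polynomial with the Taylor series of $k_{\pm z}$ converges in $\F$. It follows that $W_z^*\overline I=\overline{I_z}$, and so $b(z)=\dist(1,I_z)^2$ for $z\in\C^d$.

Let $z_n\to s$. Lemma \ref{lem:limit}(1) gives $\limsup\dist(1,I_{z_n})\le\dist(1,I_s)$. Let $F_n$ be the projection of $1$ onto $\overline{I_{z_n}}$. By Lemma \ref{lem:limit}(2), the weak limit of any subsequence lies in $\overline{I_s}$. Weak lower semicontinuity of the norm gives $\liminf\|1-F_n\|\ge\dist(1,I_s)$. Since $\C^d$ is dense in $\Xi$, this proves the first statement. In particular, $b\in C(Y)$.

The generator of $t\mapsto W_{tw}$ is $\sum_j(\bar w_jz_j-w_j\partial_j)$. The polynomials are a core for it and are preserved by $P_X$. So Theorem \ref{thm:AD}(1) gives $\|\alpha_w(P_X)-P_X\|\le C|w|$, and Lemma \ref{lem:toep}(1) shows that $P_X\in\Toe(C(Y))$.

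For $w\in\widehat X$ we have $k_w\in Q_X$, whence $b(z)\ge|\langle k_z,k_w\rangle|^2=e^{-|z-w|^2}$. Finally, suppose that $\dist(z_n,\widehat X)\to\infty$ and $z_n\to s$. Flat morphisms are open in the classical topology \cite[Chapter 3]{Fis76}. So any point of the fibre over $s$ would be a limit of points of $\widehat X-z_n$, which is impossible. Hence $I_s=\Rd$ and $b(s)=0$. Compactness of $\Xi$ gives \eqref{eq:decay}.
\end{proof}

\section{Fundamental classes and the dual algebra}

By Lemma \ref{lem:toep} and the exactness of $\Theta$, we have a $\T$-equivariant extension
\begin{equation}\label{eq:ambient}
0\longrightarrow\K(\F)\longrightarrow\Toe(C(Y))\longrightarrow\OO\longrightarrow0,\qquad\OO:=\Theta(C(Z)).
\end{equation}
Since $\pi$ is translation invariant, it maps $C(S)$ into the centre of $\OO$. By \eqref{eq:shift} for $I=0$, the restriction of \eqref{eq:ambient} to $C(S)$ is $\tau_S$.

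\begin{definition}
Let $p\in\OO$ be the image of $P_X$. The \emph{dual algebra} of $X$ is $D_X:=p\OO p$. In other words, $D_X$ is the closure, in the Calkin algebra of $Q_X$, of the operators $P_XT_fP_X$ with $f\in C(Y)$.
\end{definition}

Consider the open set $Z_X:=\{y\in Z:b(y)>0\}$. By \eqref{eq:decay}, it consists of the points of $Z$ that are limits of sequences at bounded distance from $\widehat X$. So $Z_X$ is $G$-invariant and $\pi(Z_X)\subset L$. Let
\[
\mathcal J_X:=\Theta(C_0(Z_X))\triangleleft\OO.
\]

\begin{prop}\label{prop:structure}
The algebra $\OO$ is of type I, and $D_X$ is a full corner of $\mathcal J_X$. Moreover, $D_X$ contains $C(L)$ in its centre, and $C_0(L_{\rm reg})D_X=C_0(L_{\rm reg})$.
\end{prop}

\begin{proof}
The $\C^d$-orbit of a point $s\in\Xi$ is locally closed, and its stabiliser is a complex subspace. Having no non-trivial algebraic characters, this stabiliser fixes all points of $Y$ over $s$. So each orbit in $Y$ is a continuous section over an orbit in $\Xi$, and is locally closed. Now $C(Z)\rtimes_\omega\C^d$ is a quotient of a crossed product by the Heisenberg group, whose stabilisers are connected nilpotent groups. A crossed product with locally closed orbits and type I stabilisers is of type I \cite[Chapter 8]{Wil07}. Hence so is $\OO$.

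Let $A=C_0(\C^d\cup Z_X)$, the ideal of $C(Y)$ generated by $b$. By Lemma \ref{lem:toep}, $P_X$ lies in the ideal $\Toe(A)$. Let $\mathcal I$ be the closed ideal of $\Toe(C(Y))$ generated by $P_X$. The projections $\alpha_w(P_X)$ form a norm-continuous family in $\Toe(C(Y))$, so they are all unitarily equivalent there to $P_X$. Thus $\mathcal I$ contains $\gamma*P_X=T_b$. If $f\ge0$ has compact support in $\C^d\cup Z_X$, then $0\le T_f\le CT_b$ for some $C$, so $T_f\in\mathcal I$. Therefore $\mathcal I=\Toe(A)$, and $p$ is a full projection in $\mathcal J_X$.

As $\pi(Z_X)\subset L$, the central homomorphism $f\mapsto fp$ from $C(S)$ to $D_X$ factors through $C(L)$. By \eqref{eq:shift} it is the Busby invariant of $\tau_X$.

Finally, let $\xi\in L_{\rm reg}$. By Lemma \ref{lem:regular}, the map $a\mapsto\lim_n(n\xi+a)\in Y$ identifies $\C^d/\Lambda$ with $Z_X\cap\pi^{-1}(\xi)$. By Lemma \ref{lem:toep}(2), the fibre of $\mathcal J_X$ at $\xi$ is then
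\[
\Toe(C_0(\C^d/\Lambda))=1\otimes\K(\F(\Lambda^\perp))\qquad\text{on}\qquad\F=\F(\Lambda)\otimes\F(\Lambda^\perp).
\]
The map from $\Toe(A)$ to this fibre restricts symbols, and hence also restricts Berezin transforms. So the image of $p$ has Berezin transform
\[
a\mapsto\dist(1,I_{s(a)})^2=e^{-\dist(a,\Lambda)^2}.
\]
It is therefore $1\otimes q$, where $q$ is the projection onto the constants. Hence the fibre of $D_X$ at $\xi$ is $\C$. A partition of unity gives the last assertion.
\end{proof}

The next lemma is where we use that $Y$ is a manifold. In it, $K^*$ denotes representable $K$-theory.

\begin{lemma}\label{lem:topology}
Let $C\subset S$ be closed. Then $\pi^*:K^*(C)\to K^*(\pi^{-1}C)$ is an isomorphism. Moreover, there is an isomorphism
\[
\varinjlim_OK^*(O\setminus L)\cong K^*(\pi^{-1}C\setminus Z_X),
\]
where $O$ runs over the open neighbourhoods of $C$ in $S$. It is natural in $C$, and equals $\pi^*$ if $C\cap L=\emptyset$.
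\end{lemma}

\begin{proof}
An open set $W\subset Y$ is a manifold with boundary. So $W\cap\C^d\to W$ is a homotopy equivalence, by the collar theorem. Continuity of $K$-theory then gives, for closed $F\subset Y$,
\[
K^*(F)\cong\varinjlim_{W\supset F}K^*(W\cap\C^d).
\]
For $F=\pi^{-1}C$, the sets $W\cap\C^d$ and the sets $\{z:|z|>R,\ z/|z|\in O\}$ are mutually cofinal. For $F=\pi^{-1}C\cap b^{-1}(0)$, the same holds, by \eqref{eq:decay}, with the sets $\{z:\dist(z,\widehat X)>R,\ z/|z|\in O\}$. Since $\widehat X$ is a cone, the map $z\mapsto z/|z|$ makes these sets trivial bundles of half-lines over $O$ and over $O\setminus L$, respectively. This map extends continuously by $\pi$, and all the assertions follow.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:duality}
The algebra $D_X$ has all the properties listed in Theorem A.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:structure}, only the duality remains to be shown. Let $h=\sum|f_i|^2$ on $S$, where the $f_i$ are homogeneous generators of $I$. Choose $\delta>0$ below all the positive critical values of $h$, and put $U=\{h<\delta\}$. Then $\overline U$ is an invariant manifold with boundary. The gradient flow of $h$ shows that $L\subset\overline U$ is an equivariant homotopy equivalence, and that $S\setminus U\subset S\setminus L$ is a homotopy equivalence; see \cite{Dur83}.

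Apply Lemma \ref{lem:topology} with $C=S$ and $C=S\setminus U$. Its first part and the five lemma show that $C_0(U)\to C_0(\pi^{-1}U)$ is a $K$-isomorphism. Its second part identifies the restriction map
\[
K^*(Z\setminus Z_X)\to K^*(Z\setminus\pi^{-1}U)
\]
with the isomorphism $K^*(S\setminus L)\to K^*(S\setminus U)$. So $C_0(Z_X)\to C_0(\pi^{-1}U)$ is a $K$-isomorphism as well.

Now consider the following inclusions of invariant subalgebras of $\OO$:
\begin{equation}\label{eq:zigzag}
D_X\hookrightarrow\mathcal J_X\hookrightarrow\Theta(C_0(\pi^{-1}U))\hookleftarrow\Theta(C_0(U))=C_0(U).
\end{equation}
The first is a $K$-isomorphism because $D_X$ is a full corner. The other two are $K$-isomorphisms by \eqref{eq:thom}. By Lemma \ref{lem:free}, all three are $KK^\T$-equivalences.

The algebra $\OO$ is separable and nuclear, so \eqref{eq:ambient} has a completely positive section, which becomes equivariant after averaging. It thus defines a class $\partial\in KK_1^\T(\OO,\C)$. On each algebra $E$ in \eqref{eq:zigzag}, the central action of $C(S)$ factors through $C(\overline U)$. Let
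\[
\Delta_E\in KK^\T_1(C(\overline U)\otimes E,\C)
\]
be the pullback of $\partial$ along the multiplication $C(\overline U)\otimes E\to\OO$. These classes correspond to each other under the inclusions. By Theorem \ref{thm:classical}, $\Delta_{C_0(U)}$ is a duality class. Hence so is $\Delta_{D_X}$. But $\Delta_{D_X}$ is the pullback of $\Delta_X$ along the equivariant homotopy equivalence $C(\overline U)\to C(L)$. So $\Delta_X$ is a duality class.

The slant product of $[1]$ with $\Delta_X$ is the restriction of $\Delta_X$ to $C(L)\otimes1$, which is $[\tau_X]$.
\end{proof}

\begin{remark}\label{rem:canonical}
Any two admissible models are dominated by a third: resolve the closure of the diagonal copy of $\C^d$ in their product. A morphism $\Xi'\to\Xi$ lifts to the real oriented blow-ups and gives an inclusion $D_X\subset D_X'$. This inclusion pulls one duality class back to the other. So it is a $KK^\T$-equivalence, by the Yoneda lemma.
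\end{remark}

\begin{remark}
We have not yet used that $I$ is radical. Theorem A holds, with the same proof, for every homogeneous ideal of infinite codimension. The regular locus is then that of the scheme $\operatorname{Proj}(\Rd/I)$.
\end{remark}

\section{The fundamental class conjecture and Poincar\'e duality}

Let $\iota:C(L)\to D_X$ be the inclusion. The restriction of $\Delta_X$ to $C(L)\otimes C(L)$ is $m^*[\tau_X]$. So the map in the FC conjecture factors as
\begin{equation}\label{eq:factor}
K_*^\T(C(L))\xrightarrow{\ \iota_*\ }K_*^\T(D_X)\xrightarrow{\ \cong\ }KK_{*+1}^\T(C(L),\C).
\end{equation}
The same factorisation holds without the group action.

\begin{theorem}\label{thm:FC}
The four conditions of Theorem B are equivalent.
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2). By \eqref{eq:factor}, condition (1) says that the mapping cone $N$ of $\iota$ has $K_*(N\rtimes\T)=0$. This follows from (2). Conversely, it implies $K_*(N)=0$, by Takai duality and the Pimsner--Voiculescu sequence. Lemma \ref{lem:free} then gives (2).

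(1)$\Leftrightarrow$(3). The maps in \eqref{eq:zigzag} are $C(\overline U)$-linear. Together with Poincar\'e--Lefschetz duality for $\overline U/\T\subset\PP^{d-1}$, they give isomorphisms
\[
K_*^\T(D_X)\cong K_*(C_0(U/\T))\cong K_*(\overline U/\T)\cong K_*(X)
\]
of modules over $K^*(X)=K_*^\T(C(L))$. Condition (1) says that $[1]$ is a free generator of this module, so it implies (3).

Conversely, let $g$ be a free generator, and write $[1]=u\cdot g$ with $u\in K^*(X)$. Let $x$ be a regular point, and let $L_x$ be the circle over it. Restriction to $L_x$ is a unital homomorphism $D_X\to C(L_x)$, by Proposition \ref{prop:structure}. It induces a map $\chi:K_*^\T(D_X)\to\Z$, and
\[
1=\chi([1])=\operatorname{rank}_x(u)\,\chi(g).
\]
Regular points are dense, so $u$ has rank $\pm1$ everywhere. Elements of rank zero in $K^*(X)$ are nilpotent. Hence $u$ is a unit, and $[1]$ is a free generator.

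(2)$\Rightarrow$(4). The algebra $C(L)$ itself will do.

(4)$\Rightarrow$(2). Let $j:C(L)\to D$ be the inclusion into such an algebra, and forget the action. Since $D$ is commutative, the duality class extends to $D\otimes D$. So the duality isomorphism $K_*(C(L))\to KK_{*+1}(D,\C)$ factors through $j_*$, and $j_*$ is split injective.

Duality also gives $K_*(D)\cong KK_{*+1}(C(L),\C)$. As $L$ is a finite polyhedron, the universal coefficient theorem shows that this ungraded group is finitely generated and isomorphic to $K_*(C(L))$. A split injection between isomorphic finitely generated abelian groups is bijective. So $j_*$ is bijective, and hence so is the non-equivariant slant product with $m^*[\tau_X]$. By the non-equivariant form of \eqref{eq:factor}, $\iota$ is a $K$-isomorphism. Now apply Lemma \ref{lem:free}.
\end{proof}

\begin{cor}\label{cor:local}
If all points of $X$ are $K$-regular, then $X$ satisfies the FC conjecture. This applies to integral homology manifolds. If $X$ has isolated singularities and satisfies the FC conjecture, then all its points are $K$-regular.
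\end{cor}

\begin{proof}
We may assume that $X\neq\PP^{d-1}$. Let $\xi\in L$ lie over $x$. The fibre $D_\xi$ of $D_X$ is a full corner of $\Theta(C_0(Z_X\cap\pi^{-1}\xi))$. Apply \eqref{eq:thom}, then Lemma \ref{lem:topology} with $C=\{\xi\}$, and then Alexander duality. As ungraded groups, we obtain
\[
K_*(D_\xi)\cong\varinjlim_{O\ni\xi}\widetilde K^*(O\setminus L)\cong K_*(L,L\setminus\{\xi\})\cong K_*(X,X\setminus\{x\}).
\]
Choose $\xi_n\in L_{\rm reg}$ converging to $\xi$. A weak-$*$ cluster point of the characters $D_X\to D_{\xi_n}=\C$ is a character of $D_\xi$. So $\C\to D_\xi$ is split injective on $K$-theory. It is therefore a $K$-isomorphism exactly when $x$ is $K$-regular.

Suppose all points are $K$-regular. Then all fibres of the mapping cone $N$ of $\iota$ have zero $K$-theory. We show by induction on $k$ that the same holds for the restriction of $N$ to any closed $k$-dimensional box in $\C^d=\mathbb R^{2d}$. By the Mayer--Vietoris sequence and the inductive hypothesis, a non-zero class on a box stays non-zero on one of its halves. Repeated bisection and continuity of $K$-theory would then give a non-zero class on a fibre. Thus $K_*(N)=0$, and the conjecture follows from Lemma \ref{lem:free} and Theorem \ref{thm:FC}. Points of an integral homology manifold are $K$-regular by the Atiyah--Hirzebruch spectral sequence.

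Conversely, suppose that the singularities are isolated and that the conjecture holds. Since $\iota$ is an isomorphism over $L_{\rm reg}$, its restriction to $L\setminus L_{\rm reg}$ is an isomorphism on $K_*^\T$. That set is a finite union of free orbits. Over each of them, the induced map is $K_*(\C)\to K_*(D_\xi)$. So every singular point is $K$-regular.
\end{proof}

\begin{example}
The local $K$-homology at $x$ is, up to a shift, the reduced $K$-homology of the link of $x$. At a point of a curve with $r$ branches it is $\Z^{2r-1}$. So a curve satisfies the FC conjecture if and only if all its singularities are unibranch. The cuspidal cubic satisfies it, and the nodal cubic does not.
\end{example}

\begin{example}
The links of a normal surface are closed connected oriented $3$-manifolds. So the surface satisfies the FC conjecture if and only if all its links are integral homology spheres. This allows singularities of type $E_8$. The quadric cone in $\PP^3$ has link $\mathbb{RP}^3$ at its vertex. It is thus a counterexample which is a normal hypersurface and a rational homology manifold.
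\end{example}

\section{Open problems}
The construction leaves several questions open.
\begin{enumerate}
\item The duality class $\Delta_X$ is an explicit extension, but its inverse in $KK_1^\T(\C,C(L)\otimes D_X)$ is obtained only through \eqref{eq:zigzag}. Is there a direct formula for it in terms of $Q_X$?
\item Essential normality is now also known for non-homogeneous ideals \cite{DFT26b}. Does the non-equivariant form of Theorem A hold for them? Our passage to Fock space relies on the grading.
\item Is there an analogue of $D_X$ for the Cuntz--Pimsner algebras of noncommutative subproduct systems?
\end{enumerate}

\end{document}
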